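\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\kv}{\mathbf{k}}
\newcommand{\pv}{\mathbf{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Ueff}{\mathcal{U}_{\mathrm{eff}}}
\newcommand{\Hf}{H_{\mathrm{f}}}
\newcommand{\Hint}{H_{\mathrm{int}}}
\newcommand{\dom}{\mathscr{D}}
\newcommand{\Q}{\mathscr{Q}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

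\begin{document}

\title{A short derivation of time-dependent point interactions from the polaron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carlone, Correggi, Falconi and Olivieri derived a time-dependent point interaction in three dimensions as the quasi-classical limit of a particle coupled to acoustic and optic phonons. We give a short proof of their theorem, with the normalization of the initial field corrected. We write down an approximate solution of the microscopic Schr\"odinger equation and apply Duhamel's formula once. The argument covers a wider range of scales and yields an explicit error bound. It also gives the approximation of time-dependent point interactions by rescaled regular potentials.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

A point interaction replaces a potential of very short range by a boundary condition at one point \cite{AGHH}. If the parameter in this condition varies in time, one obtains a tractable model of a driven quantum system. Its propagator was constructed by Sayapova and Yafaev \cite{SY}, and it has been used to study scattering \cite{Ya} and ionization \cite{CDFM}.

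Carlone, Correggi, Falconi and Olivieri \cite{CCFO} showed that this model arises from an autonomous microscopic system: a particle coupled to two phonon fields, prepared in an intense coherent state concentrated on a small length scale $\sigma$. Their proof, the only one we know of, has two parts. The first compares the point interaction with a rescaled potential. It approximates the coupling by step functions and the unitary groups by powers of resolvents, and it tracks the spectral parameter through the norm resolvent limit of \cite{AGHH}. The second part removes the quantum fields by means of Gronwall estimates for the kinetic energy of two different evolutions.

The purpose of this paper is to prove the theorem without any of these tools. We make no estimate on the microscopic solution other than conservation of its norm. Instead we start from the solution of the limit problem and correct it twice.
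\begin{itemize}
\item We replace its $1/|\xv|$ singularity by the rescaled zero-energy resonance, and add one further profile. The solvability condition for this profile is exactly the boundary condition of the point interaction.
\item We attach a phonon cloud of size $\sqrt\eps$, where $\eps$ is the quasi-classical parameter. This puts the vector in the domain of the Hamiltonian and cancels the ultraviolet singular part of the interaction.
\end{itemize}
The resulting vector solves the microscopic equation up to a few explicit small terms. Besides the existence of the limit propagator, which is needed to state the theorem, we use only textbook facts.

The ingredients have precedents. The model, the initial state and the intermediate rescaled potential are those of \cite{CCFO}. Conjugation by Weyl operators is the method of Hepp \cite{He}, and the exact form used here is known in quantum optics as the Mollow transformation \cite{Mo}. We take the basic bound on the polaron interaction from Frank and Schlein \cite{FS}, who treat its singular part by an integration by parts in time. Our phonon cloud is a variant of first-order perturbation theory, close to the description of operator domains by Lampart and Schmidt \cite{LS}. Correctors built from a resonance are a familiar device of matched asymptotics; see \cite{Go} for stationary problems in one dimension. Finally, Cacciapuoti, Finco, Noja and Teta \cite{CFNT} obtained a nonlinear point interaction from a nonlocal regularization by a different method, which compares the charges of the two problems.

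\medskip

The two models are described in \S\ref{sec:micro} and \S\ref{sec:eff}, and the results are stated in \S\ref{sec:results}. The first correction is made in \S\ref{sec:approx} and the second in \S\ref{sec:fluct}.

\medskip

We write $x=|\xv|$, $k=|\kv|$ and $G(\xv)=1/(4\pi x)$, so that $-\Delta G=\delta_0$. Scalar products are antilinear in the first argument, and $\dom(\cdot)$ denotes an operator domain. The set $\mathcal C:=C_0^\infty(\R^3\setminus\{0\})$ is dense in $L^2=L^2(\R^3)$. Constants $C$ may depend on the time interval and on the fixed data, but not on $\eps$ or $\sigma$.

\subsection{Microscopic model}\label{sec:micro}

The Hilbert space is $\mathscr H=L^2\otimes\Gamma_{\mathrm{sym}}(L^2\oplus L^2)$. We denote the vacuum by $\Omega$, and the usual creation and annihilation operators of the acoustic and optic phonons by $a^\sharp$ and $b^\sharp$. The operators $a^\sharp_\eps,b^\sharp_\eps$ of \cite{CCFO} are $\sqrt\eps\,a^\sharp,\sqrt\eps\,b^\sharp$. In our notation their Hamiltonian is
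\begin{equation}\label{eq:H}
\begin{gathered}
H_\eps=-\Delta+\Hf+\Hint,\qquad \Hf=\eps\,\dd\Gamma^{(a)}(k)+\kappa N_b,\\
\Hint=\sqrt\eps\,\big(a(\lambda^{(a)}_\xv)+a^\dagger(\lambda^{(a)}_\xv)+b(\lambda^{(b)}_\xv)+b^\dagger(\lambda^{(b)}_\xv)\big).
\end{gathered}
\end{equation}
Here $\kappa>0$, $N_b$ is the number of optic phonons, and
\[
\lambda^{(a)}_\xv(\kv)=e^{i\kv\cdot\xv}\lambda_0(\kv),\qquad \lambda^{(b)}_\xv(\kv)=e^{i\kv\cdot\xv}/k .
\]
As in \cite{CCFO}, we assume that for some $M\geq0$
\begin{equation}\label{eq:lambda}
\lambda_0,\ k^{-1/2}\lambda_0\in L^2,\qquad |\lambda_0(\kv)|^{-1}\leq C(1+k^2)^M .
\end{equation}
Since $\lambda^{(b)}_\xv\notin L^2$, the sum \eqref{eq:H} is a sum of quadratic forms on the form domain $\Q$ of $-\Delta+\Hf$. We equip $\Q$ with the norm $\|\Theta\|_\Q=\|(1-\Delta+\Hf)^{1/2}\Theta\|$. The construction of $H_\eps$ for small $\eps$ is recalled in Lemma~\ref{lem:dress}.

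\subsection{Effective dynamics}\label{sec:eff}

For $\beta\in\R$, the point interaction $\mathcal H_\beta$ acts by $\mathcal H_\beta\psi=-\Delta\phi$ on those $\psi\in L^2$ for which
\[
\psi=\phi+qG,\qquad q\in\mathbb C,\quad \phi\in H^2_{\mathrm{loc}},\quad \Delta\phi\in L^2,\quad \phi(0)=\beta q .
\]
For real $\beta\in C^1(\R)$, the family $\mathcal H_{\beta(t)}$ generates a unitary propagator $\Ueff(t,s)$, described as follows \cite{SY}. If $\psi_0\in\mathcal C$ and $t\geq s$, then
\begin{equation}\label{eq:U}
\Ueff(t,s)\psi_0=e^{i(t-s)\Delta}\psi_0+i\int_s^t\dd\tau\; q(\tau)\,e^{i(t-\tau)\Delta}\delta_0,
\end{equation}
where the \emph{charge} $q$ is the unique continuous solution of
\begin{equation}\label{eq:charge}
q(t)=4\sqrt{\pi i}\int_s^t\dd\tau\;\frac{(e^{i(\tau-s)\Delta}\psi_0)(0)-\beta(\tau)q(\tau)}{\sqrt{t-\tau}} .
\end{equation}
The evolution for $t\leq s$ is obtained by complex conjugation and time reversal. This is the definition of $\Ueff$ adopted in \cite{CCFO}, and it is all that we assume about it.

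\subsection{Main results}\label{sec:results}

Let $\cW\in C_0^\infty(\R^3)$ be real, and set $v=|\cW|^{1/2}$, $\tilde v=\operatorname{sgn}(\cW)\,v$ and $S=\tilde v(-\Delta)^{-1}v$. The operator $S$ is Hilbert--Schmidt.

\begin{definition}[Resonant potential]
The potential $\cW$ is resonant if $-1$ is a simple eigenvalue of $S$ and its eigenvector $\zeta$ satisfies $\int v\zeta\neq0$.
\end{definition}

Fix a resonant $\cW$ and normalize $\int v\zeta=1$. By simplicity, $\zeta$ is then real. The \emph{resonance function} $u:=G*(v\zeta)$ satisfies $\zeta=-\tilde vu$, and hence
\begin{equation}\label{eq:u}
(-\Delta+\cW)u=0,\qquad \int\cW u=-1,\qquad \varrho:=\int \cW u^2=-\langle v\zeta|(-\Delta)^{-1}v\zeta\rangle<0 .
\end{equation}
We put $\cW_\sigma(\xv)=\sigma^{-2}\cW(\xv/\sigma)$ and define $\widehat\cW$ by $\cW(\xv)=\int\dd\kv\,e^{-i\kv\cdot\xv}\,\widehat\cW(\kv)$.

At time $s$ the fields are in the coherent state
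\begin{equation}\label{eq:Xi}
\Xi_\eps=\exp\Big\{\eps^{-1/2}\big(a^\dagger(\alpha^{(a)}_\eps)-a(\alpha^{(a)}_\eps)+b^\dagger(\alpha^{(b)}_\eps)-b(\alpha^{(b)}_\eps)\big)\Big\}\,\Omega,
\end{equation}
with amplitudes
\begin{equation}\label{eq:alpha}
\alpha^{(a)}_\eps(\kv)=c_\eps\,\sigma\,\widehat\cW(\sigma\kv)\big/\,\overline{\lambda_0(\kv)},\qquad
\alpha^{(b)}_\eps(\kv)=c'_\eps\,\sigma\,k\,\widehat\cW(\sigma\kv).
\end{equation}
The parameters $\sigma=\sigma_\eps$, $c_\eps$ and $c_\eps'$ are chosen so that
\begin{equation}\label{eq:param}
\eps^{1/2}\ll\sigma\ll1,\qquad c_\eps=\frac12+\frac{\gamma_{a,\eps}}{2\varrho}\,\sigma,\qquad c'_\eps=\frac{\gamma_{b,\eps}}{2\varrho}\,\sigma .
\end{equation}
Here $\gamma_{a,\eps}$ and $\gamma_{b,\eps}$ are real, and $\theta_\eps:=|\gamma_{a,\eps}-\gamma_a|+|\gamma_{b,\eps}-\gamma_b|\to0$ for some $\gamma_a,\gamma_b\in\R$.

Given a bounded operator $\cB$ on $L^2$, its reduced Heisenberg evolution is the partial expectation
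\[
\cB_\eps(t,s)=\big\langle\Xi_\eps\big|\,e^{i(t-s)H_\eps}(\cB\otimes1)\,e^{-i(t-s)H_\eps}\big|\Xi_\eps\big\rangle ,
\]
which is again a bounded operator on $L^2$.

\begin{thm}[Effective dynamics]\label{thm:main}
Assume \eqref{eq:lambda} and \eqref{eq:Xi}--\eqref{eq:param}, and let $\Ueff$ be the propagator of $\mathcal H_{\beta(t)}$ with
\[
\beta(t)=\gamma_a+\gamma_b\cos\kappa(t-s).
\]
Then, for every bounded $\cB$ and every $t\in\R$,
\begin{equation}\label{eq:main}
\cB_\eps(t,s)\xrightarrow[\eps\to0]{\mathrm s}\Ueff^\dagger(t,s)\,\cB\;\Ueff(t,s).
\end{equation}
Moreover, for every $\psi_0\in L^2$ and $T>0$,
\begin{equation}\label{eq:norm}
\sup_{|t-s|\leq T}\Big\|e^{-i(t-s)H_\eps}(\psi_0\otimes\Xi_\eps)-\Ueff(t,s)\psi_0\otimes e^{-i(t-s)\Hf}\Xi_\eps\Big\|\xrightarrow[\eps\to0]{}0 .
\end{equation}
If $\psi_0\in\mathcal C$, the supremum is at most $C(\sigma^{1/2}+\eps^{1/2}\sigma^{-1}+\theta_\eps)$ for small $\eps$.
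\end{thm}

\begin{remark}[Range of scales]
The convergence \eqref{eq:main} is \cite[Thm.~1.1]{CCFO}, where $\eps^{1/(6+8M)}\ll\sigma\ll1$ is assumed. The range \eqref{eq:param} is larger and does not depend on $M$. No sign condition is imposed on $\cW$ or on $-\Delta+\cW$.
\end{remark}

\begin{remark}[Normalization]\label{rem:norm}
The constants in \eqref{eq:param} correct those printed in \cite{CCFO} in two respects.

First, the leading term $\frac12$ of $c_\eps$ is missing there, although the proof uses that the fields generate the potential $(1+O(\sigma))\cW_\sigma$. This term is necessary: without it the limit is the free evolution (Remark~\ref{rem:free}).

Second, the factor $\varrho$ is omitted there. The potential $(1+\gamma\sigma)\cW_\sigma$ leads to $\mathcal H_{\varrho\gamma}$ and not to $\mathcal H_\gamma$, as is known in the stationary case \cite[Thm.~I.1.2.5]{AGHH}. This only relabels $\gamma_a$ and $\gamma_b$.

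We have also fixed the Fourier convention and conjugated $\lambda_0$ in \eqref{eq:alpha}, so that the fields generate the intended potential for complex $\lambda_0$ as well.
\end{remark}

The particle part of the argument also gives the second result of that paper \cite[Thm.~1.7]{CCFO}, with the same factor $\varrho$.

\begin{thm}[Rescaled potentials]\label{thm:pot}
Let $\beta,\beta_\sigma\in C^1(\R)$ be real, with $\beta_\sigma\to\beta$ in $C^1$ on bounded intervals as $\sigma\to0$. Let $\mathcal U_\sigma(t,s)$ be the propagator of
\begin{equation}\label{eq:K}
\cK_\sigma(t)=-\Delta+\nu(t)\cW_\sigma,\qquad \nu(t)=1+\sigma\beta_\sigma(t)/\varrho .
\end{equation}
Then $\mathcal U_\sigma(t,s)\to\Ueff(t,s)$ strongly, uniformly for $t$ in bounded intervals.
\end{thm}

\section{Approximation of the Effective Dynamics}\label{sec:approx}

In this section we turn a solution of the limit problem into an approximate solution for $\cK_\sigma(t)$. We first read off the regularity of the limit solution from the charge equation. We then construct the short-distance profiles and insert them at the singularity.

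From now on $s=0$ and $I=(0,T)$. Negative times need no separate treatment: Lemma~\ref{lem:reg} holds on $(-T,0)$ by time reversal, and no other step depends on the sign of $t$.

\begin{lemma}[Regularity]\label{lem:reg}
Let $\beta\in C^1(\R)$ be real and $\psi_0\in\mathcal C$. Let $\psi(t)=\Ueff(t,0)\psi_0$, let $q$ be its charge, and set $\phi=\psi-qG$. Then
\[
q\in H^1(I),\qquad q(0)=0,\qquad \psi\in H^1(I;L^2),\qquad i\partial_t\psi=-\Delta\phi,
\]
and the boundary condition holds in the form
\begin{equation}\label{eq:bc}
\|\phi(\cdot,\xv)-\beta q\|_{L^2(I)}\leq Cx\qquad\text{for a.e.\ }\xv\in\R^3 .
\end{equation}
\end{lemma}

\begin{proof}
Changing $\beta$ after time $T$, we may assume that $\beta$ and $\dot\beta$ are bounded on $[0,\infty)$. For $\mu\geq1$, let $X_\mu$ be the space of $g\in H^1_{\mathrm{loc}}[0,\infty)$ with $g(0)=0$ and finite norm $\|e^{-\mu t}\dot g\|_2$. Since $\|e^{-\mu t}g\|_2\leq\mu^{-1}\|e^{-\mu t}\dot g\|_2$, multiplication by $\beta$ is bounded on $X_\mu$ uniformly in $\mu$.

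Equation \eqref{eq:charge} reads $q=A(f-\beta q)$, where $A$ is convolution with $4\sqrt{\pi i/t}$ and $f(t)=(e^{it\Delta}\psi_0)(0)$. We have $f\in X_\mu$, because $f(0)=0$ and $\dot f$ is bounded. By Young's inequality, $A$ has norm at most $4\pi\mu^{-1/2}$ on $X_\mu$. Fixing $\mu$ large and summing the Neumann series, we find $q\in X_\mu$.

Now take Laplace transforms $\tilde g(p)=\int_0^\infty\dd t\,e^{-pt}g(t)$ on the line $\Re p=\mu$, and let $z=\sqrt{-ip}$ with $\Re z>0$. The operator $A$ becomes multiplication by $4\pi/z$, so that
\begin{equation}\label{eq:laplace}
\frac{z}{4\pi}\,\tilde q=\tilde f-\widetilde{\beta q}.
\end{equation}
As $f-\beta q\in X_\mu$, Plancherel's theorem shows that $|p|^{3/2}\tilde q$ is square integrable on the line.

Let $\eta=\psi-e^{it\Delta}\psi_0$ be the integral term in \eqref{eq:U}. It solves $i\partial_t\eta=-\Delta\eta-q\delta_0$, which gives $i\partial_t\psi=-\Delta\phi$. Its Laplace transform is
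\[
\tilde\eta=\tilde q\,(-\Delta+z^2)^{-1}\delta_0=\tilde q\;\frac{e^{-zx}}{4\pi x}.
\]
Since $\mu=-2\Re z\,\Im z\leq2|z|\Re z$, we have
\[
\|\tilde\eta\|_2^2=\frac{|\tilde q|^2}{8\pi\Re z}\leq C|p|^{1/2}|\tilde q|^2 .
\]
Thus $|p|\,\|\tilde\eta\|_2$ is square integrable, and $\psi\in H^1(I;L^2)$.

Finally, write
\[
\phi-\beta q=\big[e^{it\Delta}\psi_0-f\big]+\big[\eta-qG+f-\beta q\big].
\]
The first bracket is $O(x)$, because $\nabla e^{it\Delta}\psi_0$ is uniformly bounded. By \eqref{eq:laplace}, the second has Laplace transform $\tilde q\,(e^{-zx}-1+zx)/(4\pi x)$. By Taylor's formula and $\Re z>0$, its modulus is at most $x\,|p\tilde q|/(8\pi)$. Plancherel's theorem gives \eqref{eq:bc}.
\end{proof}

\begin{lemma}[Profiles]\label{lem:profiles}
We have $u-G\in L^2$, and there is $w\in H^2(\R^3)$ such that
\begin{equation}\label{eq:w}
(-\Delta+\cW)w=-\cW\,(1+u/\varrho).
\end{equation}
\end{lemma}

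\begin{proof}
If $g\in L^2$ has compact support, then $G*g$ is bounded and equals $G\int g+O(x^{-2})$ at infinity. Hence $G*g-G\int g\in L^2$. Taking $g=v\zeta$ proves the first claim.

Since $S$ is compact, $\ker(1+S^\dagger)$ has the same dimension as $\ker(1+S)$, namely one. It is spanned by $vu$, because $S^\dagger(vu)=v\,G*(\cW u)=-vu$. By \eqref{eq:u},
\[
\langle vu\,|\,\tilde v(1+u/\varrho)\rangle=-1+1=0 .
\]
The Fredholm alternative therefore gives $y\in L^2$ with $(1+S)y=\tilde v(1+u/\varrho)$. Subtracting a multiple of $\zeta$, we arrange that $\int vy=0$. Then $w:=-G*(vy)$ belongs to $L^2$, and $y=\tilde v(1+u/\varrho+w)$. The identity $\Delta w=vy$ gives both $w\in H^2$ and \eqref{eq:w}.
\end{proof}

Our approximate solutions belong to the space
\[
\mathcal X=H^1(I;L^2)\cap L^2(I;H^2).
\]
It embeds continuously in $C(\bar I;L^2)$, and $C^1(\bar I;H^2)$ is dense in it.

\begin{proposition}[Approximate solution]\label{pro:quasi}
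Let $\psi$ be as in Lemma~\ref{lem:reg} and $\cK_\sigma$ as in \eqref{eq:K}. Suppose that $\sigma\leq1$ and $\theta:=\|\beta_\sigma-\beta\|_{C^1(\bar I)}\leq1$. Then there is $\varphi_\sigma\in\mathcal X$ with $\varphi_\sigma(0)=\psi_0$ and
\begin{equation}\label{eq:quasi}
\|\varphi_\sigma-\psi\|_{H^1(I;L^2)}+\|(i\partial_t-\cK_\sigma)\varphi_\sigma\|_{L^2(I;L^2)}\leq C(\sigma^{1/2}+\theta).
\end{equation}
\end{proposition}

\begin{proof}
Let $\chi\in C_0^\infty(\R^3)$ equal $1$ on a ball centered at the origin that contains $\operatorname{supp}\cW$. Set
\[
u_\sigma=\sigma^{-1}u(\cdot/\sigma),\qquad w_\sigma=w(\cdot/\sigma),\qquad m=\beta_\sigma q,\qquad d=(\beta_\sigma-\beta)q,
\]
and define
\begin{equation}\label{eq:ansatz}
\varphi_\sigma=\phi+q\,u_\sigma+m\,w_\sigma+d\,\chi .
\end{equation}
Then $\varphi_\sigma-\psi=q(u_\sigma-G)+mw_\sigma+d\chi$, which vanishes at $t=0$. By scaling,
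\[
\|u_\sigma-G\|_2=\sigma^{1/2}\|u-G\|_2,\qquad \|w_\sigma\|_2=\sigma^{3/2}\|w\|_2 .
\]
Since $q\in H^1(I)$, this bounds the first term of \eqref{eq:quasi}.

Next we apply $\cK_\sigma$ to \eqref{eq:ansatz}, in the sense of distributions. Using \eqref{eq:u}, \eqref{eq:w}, Lemma~\ref{lem:reg} and $(\nu-1)q=\sigma m/\varrho$, we get
\begin{align*}
\cK_\sigma(q\,u_\sigma)&=\tfrac{\sigma}{\varrho}\,m\,\cW_\sigma u_\sigma,\\
\cK_\sigma(m\,w_\sigma)&=-\tfrac{\sigma}{\varrho}\,m\,\cW_\sigma u_\sigma-m\,\cW_\sigma+(\nu-1)\,m\,\cW_\sigma w_\sigma,\\
\cK_\sigma(\phi+d\,\chi)&=i\partial_t\psi-d\,\Delta\chi+\nu\,\cW_\sigma(\phi-\beta q)+\nu\,m\,\cW_\sigma .
\end{align*}
The terms of size $\sigma^{-1/2}$ cancel in the sum, which is
\begin{equation}\label{eq:residual}
\cK_\sigma\varphi_\sigma-i\partial_t\psi=\nu\,\cW_\sigma(\phi-\beta q)+(\nu-1)\,m\,\cW_\sigma(1+w_\sigma)-d\,\Delta\chi .
\end{equation}
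We estimate the right side in $L^2(I;L^2)$. By \eqref{eq:bc}, the first term is at most $C\|x\cW_\sigma\|_2=C\sigma^{1/2}\|x\cW\|_2$. The second is at most $C\sigma\cdot\sigma^{-1/2}\|\cW(1+w)\|_2$, and the third is at most $C\theta$. Together with the bound on $\partial_t(\varphi_\sigma-\psi)$, this proves \eqref{eq:quasi}. As $\cW_\sigma$ is bounded, \eqref{eq:residual} also shows that $\Delta\varphi_\sigma\in L^2(I;L^2)$, so $\varphi_\sigma\in\mathcal X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pot}]
For $\psi_0\in\mathcal C$ and $t\in\bar I$, Duhamel's formula gives
\[
\|\mathcal U_\sigma(t,0)\psi_0-\varphi_\sigma(t)\|_2\leq\|(i\partial_t-\cK_\sigma)\varphi_\sigma\|_{L^1(I;L^2)} .
\]
By \eqref{eq:quasi}, it follows that $\|\mathcal U_\sigma(t,0)\psi_0-\psi(t)\|_2\leq C(\sigma^{1/2}+\theta)$. Unitarity extends the convergence to all $\psi_0\in L^2$.
\end{proof}

\section{Convergence of Fluctuations}\label{sec:fluct}

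We now show that an approximate solution of the particle equation, tensored with the freely evolving coherent state, stays close to the microscopic evolution. The potential generated by the fields turns out to be essentially $\nu(t)\cW_\sigma$, with
\begin{equation}\label{eq:nu}
\nu(t)=2c_\eps+2c'_\eps\cos\kappa t .
\end{equation}

\begin{proposition}[Removal of the fields]\label{pro:field}
Let $c_\eps,c_\eps'$ in \eqref{eq:alpha} be any bounded families of real numbers, and let $\cK_\sigma(t)=-\Delta+\nu(t)\cW_\sigma$ with $\nu$ as in \eqref{eq:nu}. If $\eps$ is small and $\eps^{1/2}\leq\sigma\leq1$, then, for all $\varphi\in\mathcal X$ and $t\in\bar I$,
\begin{multline}\label{eq:field}
\big\|e^{-itH_\eps}(\varphi(0)\otimes\Xi_\eps)-\varphi(t)\otimes e^{-it\Hf}\Xi_\eps\big\|\\
\leq\|(i\partial_t-\cK_\sigma)\varphi\|_{L^1(I;L^2)}+C\eps^{1/2}\sigma^{-1}\|\varphi\|_{H^1(I;L^2)},
\end{multline}
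with $C$ independent of $\varphi$.
\end{proposition}

We prepare the proof with two lemmas. The first constructs the phonon cloud.

\begin{lemma}[Dressing]\label{lem:dress}
There are constants $E$ and $C$ such that the following holds for small $\eps$. There is a linear map $R:L^2\to\Q$ with
\begin{equation}\label{eq:R}
\|R\psi\|_\Q\leq C\sqrt\eps\,\|\psi\|_2,
\end{equation}
such that, for every $\psi\in H^2$, the vector $J\psi:=\psi\otimes\Omega-R\psi$ belongs to $\dom(H_\eps)$ and
\begin{equation}\label{eq:HJ}
H_\eps J\psi=(-\Delta\psi)\otimes\Omega+E\,R\psi .
\end{equation}
\end{lemma}

\begin{proof}
For $\Theta\in\Q$ we have
\begin{align}
\sqrt\eps\,\|a(\lambda^{(a)}_\xv)\Theta\|&\leq\|k^{-1/2}\lambda_0\|_2\,\|\Hf^{1/2}\Theta\|,\label{eq:a}\\
\|(N_b+1)^{-1/2}b(\lambda^{(b)}_\xv)\Theta\|&\leq C\|(1-\Delta)^{1/2}\Theta\| .\label{eq:b}
\end{align}
The first is the standard bound on annihilation operators. The second is from \cite{FS}, and its proof is short. If $\pv$ is the momentum of the particle, the operator on the left maps each Fock component of $\Theta$ to $\int\dd\kv\,k^{-1}\Theta(\pv+\kv;\kv,\dots)$. Then \eqref{eq:b} follows from the Cauchy--Schwarz inequality, since
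\[
\sup_{\pv}\int\frac{\dd\kv}{k^2(1+|\pv+\kv|^2)}<\infty .
\]

Because $\kappa N_b\leq\Hf$, these bounds give
\[
|\langle\Theta|\Hint|\Theta\rangle|\leq C\|\Theta\|\,\|\Theta\|_\Q+C\sqrt\eps\,\|\Theta\|_\Q^2 .
\]
For small $\eps$, the KLMN theorem thus defines $H_\eps$ with form domain $\Q$. Moreover, there is an $E$ independent of $\eps$ with
\begin{equation}\label{eq:coercive}
\langle\Theta|H_\eps+E|\Theta\rangle\geq\tfrac12\|\Theta\|_\Q^2 .
\end{equation}

Only the creation operators in $\Hint$ act on $\psi\otimes\Omega$. We have $\|a^\dagger(\lambda^{(a)}_\xv)\psi\otimes\Omega\|=\|\lambda_0\|_2\|\psi\|_2$, and \eqref{eq:b} controls the optic part. Hence
\[
|\langle\Theta|\Hint|\psi\otimes\Omega\rangle|\leq C\sqrt\eps\,\|\Theta\|_\Q\|\psi\|_2 ,
\]
and the left side is defined for all $\psi\in L^2$. By \eqref{eq:coercive} and the Riesz lemma, there is a unique $R\psi\in\Q$ such that
\[
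\langle\Theta|H_\eps+E|R\psi\rangle=\langle\Theta|\Hint|\psi\otimes\Omega\rangle\qquad\text{for all }\Theta\in\Q,
\]
and it satisfies \eqref{eq:R}. For $\psi\in H^2$ it follows that
\[
\langle\Theta|H_\eps|J\psi\rangle=\langle\Theta\,|\,(-\Delta\psi)\otimes\Omega+ER\psi\rangle\qquad\text{for all }\Theta\in\Q .
\]
This means that $J\psi\in\dom(H_\eps)$ and that \eqref{eq:HJ} holds.
\end{proof}

The second lemma trades the coherent state for an external potential. Let $\mathbf a^\sharp=(a^\sharp,b^\sharp)$ and $\mathbf h=\eps k\oplus\kappa$, so that $\Hf=\dd\Gamma(\mathbf h)$. Define
\[
\mathbf f_t=\eps^{-1/2}e^{-it\mathbf h}\big(\alpha^{(a)}_\eps,\alpha^{(b)}_\eps\big),\qquad
D_t=e^{\mathbf a^\dagger(\mathbf f_t)-\mathbf a(\mathbf f_t)}=e^{-it\Hf}D_0\,e^{it\Hf}.
\]
Then $D_t\Omega=e^{-it\Hf}\Xi_\eps$.

\begin{lemma}[Classical potential]\label{lem:weyl}
If $\Phi\in C^1(\bar I;\dom(H_\eps))$, then $D_t\Phi(t)\in\dom(H_\eps)$ and
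\begin{equation}\label{eq:weyl}
(i\partial_t-H_\eps)D_t\Phi=D_t\,(i\partial_t-H_\eps-V_t)\Phi .
\end{equation}
Here $V_t=\nu(t)\cW_\sigma+r_t$ is a function of $\xv$, and $\|r_t\|_\infty\leq C\eps^2\sigma^{-4}$.
\end{lemma}

\begin{proof}
By \eqref{eq:lambda}, $\mathbf f_t$ is bounded and decays faster than any power of $k$. Therefore the operator
\[
\Pi_t=\mathbf a^\dagger(\mathbf h\mathbf f_t)+\mathbf a(\mathbf h\mathbf f_t)+\langle\mathbf f_t|\mathbf h\mathbf f_t\rangle
\]
is $\Hf^{1/2}$-bounded, and the Weyl operator $D_t$ maps $\dom(\Hf)$ and $\Q$ onto themselves. Since $D_t$ translates $\mathbf a(\kv)$ by $\mathbf f_t(\kv)$, we have
\[
D_t^\dagger\Hf D_t=\Hf+\Pi_t,\qquad D_t^\dagger\Hint D_t=\Hint+V_t
\]
as forms on $\Q$, where
\[
V_t(\xv)=2\Re\int\dd\kv\;e^{-i\kv\cdot\xv}\,\sigma\widehat\cW(\sigma\kv)\,\big(c_\eps e^{-i\eps tk}+c'_\eps e^{-i\kappa t}\big).
\]
For the optic part of $\Hint$, one applies the translation rule with a cutoff $k\leq\Lambda$ and lets $\Lambda\to\infty$, using the proof of \eqref{eq:b}.

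As $V_t$ is bounded, these identities show that $D_t$ preserves $\dom(H_\eps)$, and that on this domain
\[
H_\eps D_t=D_t(H_\eps+\Pi_t+V_t).
\]
On the other hand, $i\partial_tD_t=[\Hf,D_t]=D_t\Pi_t$ strongly on $\dom(\Hf)$. By density, $i\partial_tD_t=D_t\Pi_t$ also on $\dom(\Hf^{1/2})\supset\dom(H_\eps)$. Subtracting the two formulas gives \eqref{eq:weyl}.

Finally, $\cW$ is real and $\int\dd\kv\,e^{-i\kv\cdot\xv}\sigma\widehat\cW(\sigma\kv)=\cW_\sigma(\xv)$. Hence
\[
r_t(\xv)=2c_\eps\int\dd\kv\;e^{-i\kv\cdot\xv}\,\sigma\widehat\cW(\sigma\kv)\,\big(\cos(\eps tk)-1\big),
\]
and so $\|r_t\|_\infty\leq|c_\eps|\,\eps^2T^2\sigma^{-4}\|k^2\widehat\cW\|_1$.
\end{proof}

\subsection{Strong convergence}

It remains to apply Duhamel's formula to $D_tJ\varphi(t)$.

\begin{proof}[Proof of Proposition~\ref{pro:field}]
Both sides of \eqref{eq:field} are continuous in $\varphi\in\mathcal X$, so we may assume that $\varphi\in C^1(\bar I;H^2)$. Then $J\varphi\in C^1(\bar I;\dom(H_\eps))$, and \eqref{eq:HJ} gives
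\[
(i\partial_t-H_\eps-V_t)J\varphi=\big[(i\partial_t-\cK_\sigma)\varphi\big]\otimes\Omega-R(i\partial_t\varphi+E\varphi)+\nu\,\cW_\sigma R\varphi-r_tJ\varphi .
\]
By \eqref{eq:R}, the second term on the right has norm at most $C\sqrt\eps\,(\|\partial_t\varphi\|_2+\|\varphi\|_2)$. For the third, Hardy's inequality in $\xv$ and \eqref{eq:R} give
\[
\|\cW_\sigma R\varphi\|\leq2\|x\cW_\sigma\|_\infty\|\nabla R\varphi\|\leq C\eps^{1/2}\sigma^{-1}\|\varphi\|_2 .
\]
The last term is at most $C\eps^2\sigma^{-4}\|\varphi\|_2\leq C\eps^{1/2}\sigma^{-1}\|\varphi\|_2$.

By \eqref{eq:weyl} and Duhamel's formula,
\[
\big\|e^{-itH_\eps}D_0J\varphi(0)-D_tJ\varphi(t)\big\|\leq\int_I\dd\tau\,\big\|(i\partial_\tau-H_\eps-V_\tau)J\varphi(\tau)\big\|,
\]
and we have just bounded this by the right side of \eqref{eq:field}. Replacing $J\varphi$ by $\varphi\otimes\Omega$ at the times $0$ and $t$ costs at most $C\sqrt\eps\,\sup_{\bar I}\|\varphi\|_2$, again by \eqref{eq:R}.
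\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With the constants \eqref{eq:param}, the function \eqref{eq:nu} has the form \eqref{eq:K}, with
\[
\beta_\sigma(t)=\gamma_{a,\eps}+\gamma_{b,\eps}\cos\kappa t,\qquad \|\beta_\sigma-\beta\|_{C^1(\bar I)}\leq C\theta_\eps .
\]
For $\psi_0\in\mathcal C$, apply Proposition~\ref{pro:field} to the function $\varphi_\sigma$ of Proposition~\ref{pro:quasi}. By \eqref{eq:quasi}, $\varphi_\sigma$ is bounded in $H^1(I;L^2)$, and we obtain
\[
\sup_{t\in\bar I}\big\|e^{-itH_\eps}(\psi_0\otimes\Xi_\eps)-\Ueff(t,0)\psi_0\otimes e^{-it\Hf}\Xi_\eps\big\|\leq C\big(\sigma^{1/2}+\theta_\eps+\eps^{1/2}\sigma^{-1}\big).
\]
Both terms inside the norm are linear isometries of $\psi_0$, so \eqref{eq:norm} follows for all $\psi_0\in L^2$.

To prove \eqref{eq:main}, fix $t$ and write $\mathcal U=\Ueff(t,0)$. Let $Y_\eps:L^2\to\mathscr H$ be the isometry $Y_\eps\psi_0=e^{-itH_\eps}(\psi_0\otimes\Xi_\eps)$. Then $\cB_\eps(t,0)=Y_\eps^\dagger(\cB\otimes1)Y_\eps$ and $Y_\eps^\dagger Y_\eps=1$. Therefore
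\[
\big\|\cB_\eps(t,0)\psi_0-\mathcal U^\dagger\cB\,\mathcal U\psi_0\big\|_2\leq\big\|(\cB\otimes1)Y_\eps\psi_0-Y_\eps\,\mathcal U^\dagger\cB\,\mathcal U\psi_0\big\| .
\]
Apply \eqref{eq:norm} to $\psi_0$ and to $\mathcal U^\dagger\cB\,\mathcal U\psi_0$. Both vectors on the right differ by $o(1)$ from $\cB\,\mathcal U\psi_0\otimes e^{-it\Hf}\Xi_\eps$, which completes the proof.
\end{proof}

\begin{remark}[The leading term of $c_\eps$]\label{rem:free}
Suppose that $c_\eps$ and $c'_\eps$ are both $O(\sigma)$, so that $\nu=O(\sigma)$. For $\varphi(t)=e^{it\Delta}\psi_0$ with $\psi_0\in\mathcal C$, we then have
\[
\|(i\partial_t-\cK_\sigma)\varphi\|_2\leq C\sigma\|\cW_\sigma\|_2\|\varphi\|_\infty=O(\sigma^{1/2}).
\]
Proposition~\ref{pro:field} shows that the limit dynamics is free, as claimed in Remark~\ref{rem:norm}.
\end{remark}

\end{document}
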